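# Spontaneous multipolar condensates and persistent multipolar Josephson currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multipole acquires a finite order parameter when the Hamiltonian contains its creation operator as a source. It is harder to decide whether multipoles condense spontaneously when their moment is conserved, and the rigorous results so far only exclude such order. We prove that it occurs. The dipolar Bose-Hubbard model at large but finite filling has dipole long-range order at low temperatures in three or more dimensions, and in its ground state in two dimensions. The same holds for multipoles of every order $m$ once the on-site repulsion is chosen to keep the model stable. At filling $\nu$ and tunneling $t$, the ordering temperature lies between two constant multiples of $t\nu^{2^m}$. In three dimensions at positive temperature, all lower multipoles remain short-ranged, and a weak link carries a persistent multipolar supercurrent.

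## I. Introduction

Conservation of multipole moments changes how bosons order. When the dipole moment is conserved, an isolated particle cannot move, but a particle-hole pair can. The standard example is the dipolar Bose-Hubbard model (DBHM) of Lake, Hermele and Senthil [1],

$$
\begin{aligned}
H={}&-t\sum_{x,i}\big(b^\dagger_{x-\hat e_i}b_x^2b^\dagger_{x+\hat e_i}+\text{h.c.}\big)
-t'\sum_{x,i<j}\big(b^\dagger_xb_{x+\hat e_i}b_{x+\hat e_j}b^\dagger_{x+\hat e_i+\hat e_j}+\text{h.c.}\big)\\
&+\sum_x\Big[\frac U2n_x(n_x-1)-\mu n_x\Big].
\end{aligned}\tag{1}
$$

Xu, Lv and Zhou [2] observed that the kinetic energy of multipoles of one order is a source for multipoles of the next order. This self-proximity effect gives a hierarchy of induced condensates, whose phases are pinned by the tunneling amplitudes. They also derived a Josephson relation for the current at the first instant after a quench, which has since been studied with rank-2 electric fields [3].

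An induced condensate breaks no symmetry. The evidence for spontaneous multipolar condensation comes from mean-field theory and effective field theory [1,4,5], together with numerical work on chains [6]. The rigorous results are negative. Kapustin and Spodyneiko [7] showed that dipole conservation obstructs single-particle condensation. Feistl, Schraven and Warzel [8] treated lattices with finite-dimensional sites and conserved moments up to order $m$. They proved that the symmetry of order $k\le m$ is unbroken at positive temperature if $d\le2(m-k+1)$. We know of no earlier proof that dipoles condense in Eq. (1). Reflection positivity, which gives condensation of half-filled hard-core bosons [9], is not known to hold for it.

Three questions follow. First, do conserved multipoles condense at fixed couplings in the thermodynamic limit? Second, at which temperatures does this happen, and which members of the hierarchy take part? Third, can the condensate sustain a Josephson current indefinitely?

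We address these questions for all orders together. Our strategy comes from a recent proof of condensation in the dilute Bose gas [10]. There, worldlines are opened along a random route that detours around rare regions, and a second moment is estimated from a reversed configuration with a stricter test for those regions. Such routes go back to Refs. [11,12], and their use for long-range order to Ref. [13]. Multipoles bring two new difficulties. Their worldlines remove particles as well as adding them, so they cannot cross depleted regions. Their kinetic energy is also an unbounded interaction of the same degree as the repulsion. We handle both with a space-time estimate that is uniform down to zero temperature. It also lets imaginary time serve as the third direction of a planar lattice.

Section II states the results. Section III develops the worldline estimates, and Section IV proves long-range order. Section V locates the limits of that order, Section VI treats the Josephson effect, and Section VII concludes.

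## II. Spontaneous multipolar condensates

### A. General principles

We work on $\Lambda=\{-L,\dots,L\}^d$ and measure distances in the maximum norm. A *pattern* $q$ is an integer function on $\Lambda$. We write $\|q\|=\sum_z|q_z|$, $q\cdot f=\sum_zq_zf(z)$, and

$$
M_q=\prod_{q_z>0}(b_z^\dagger)^{q_z}\prod_{q_z<0}b_z^{|q_z|}.
$$

Fix $m\ge1$ and directions $i_1,\dots,i_m$, and put $p=2^m$. The multipole of order $m$ at $x$ is the pattern defined by

$$
Q_x\cdot f=\nabla_{i_1}\cdots\nabla_{i_m}f(x),
$$

where $\nabla_i$ is the forward difference. It has $\|Q_x\|=p$ and is supported in $x+\{0,\dots,m\}^d$. Its creation operator is $\mathcal M_x=M_{Q_x}$.

A *move* is plus or minus a multipole of order $m+1$, with any directions, supported in $\Lambda$. In particular, $Q_{x+\hat e_i}-Q_x$ is a move, and distinct oriented bonds give distinct moves. The Hamiltonian is

$$
H=-\sum_{\text{moves }a}t_aM_a+\sum_xV(n_x),\qquad
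V(n)=\frac Up\,n(n-1)\cdots(n-p+1)-U\nu^{p-1}n+\text{const}.\tag{2}
$$

The constant makes $\min_{n\ge0}V(n)=0$, and the real number $\nu\ge1$ parametrizes the chemical potential. The amplitudes need not be uniform. We require only $\kappa t\le t_a=t_{-a}\le t$ for a fixed $\kappa>0$. The kinetic and charging energy scales are

$$
J=t\nu^p,\qquad E_C=U\nu^{p-2}.
$$

Averages refer to $\rho=e^{-\beta H}/Z$ with $\beta=1/T$. At $T=0$ we take $\beta\to\infty$ at fixed $L$. The positive constants $C$, $c$ and $\varepsilon_0$ depend only on $d$, $m$ and $\kappa$, and $C$ and $c$ may change from line to line.

The Hamiltonian conserves $\sum_zP(z)n_z$ for every polynomial $P$ of degree at most $m$. Let $P_Q$ be the multiple of $z_{i_1}\cdots z_{i_m}$ with $Q_x\cdot P_Q=1$. Since $\mathcal M_x$ raises the corresponding moment by one, $\langle\mathcal M_x\rangle=0$. Any long-range order of $\mathcal M_x$ is therefore spontaneous.

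**Theorem 1.** *Let $d\ge3$, or let $d=2$ and $T=0$. Suppose that*

$$
\frac tU\le\varepsilon,\qquad \frac{U}{t\nu^2}\le\varepsilon,\qquad \frac TJ\le\varepsilon\tag{3}
$$

*for some $\varepsilon\le\varepsilon_0$. Then for all $L\ge4m+4$ and all $|x|,|y|\le L/4$ with $|x-y|>m$,*

$$
\Big|\,\nu^{-p}\langle\mathcal M_x\mathcal M_y^\dagger\rangle-1\Big|\le C\varepsilon^{1/4}.\tag{4}
$$

The bound is independent of distance and volume, so this is off-diagonal long-range order in Yang's sense [14]. The proof also gives $\langle n_x\rangle=\nu[1+O(\varepsilon^{1/2})]$. No commensurability is assumed.

### B. Examples

For $m=1$, Eq. (2) is the DBHM of Eq. (1) with $\mu=U\nu$. When $t'$ is comparable to $t$, the dipoles $b^\dagger_{x+\hat e_i}b_x$ of every orientation condense for $U/\nu^2\ll t\ll U$ and $T\ll t\nu^2$. The two ends of this window scale like the mean-field Mott boundary and the clumping instability of Ref. [1].

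For $m=2$, the moves include the six-site quadrupole tunneling of Ref. [2], and quadrupoles condense. The kinetic energy of a coherent state now grows as the fourth power of its density, so a two-body repulsion would leave $H$ unbounded below. This is why Eq. (2) has a $p$-body repulsion.

## III. Worldlines and their fluctuations

This section assumes only that $T>0$ and that $t/U$ is below a small constant.

### A. A local energy bound

The increment

$$
V(n+1)-V(n)=U[n(n-1)\cdots(n-p+2)-\nu^{p-1}]
$$

is nondecreasing, so $V$ is convex. The increment is at most $-E_C(\nu-n)$ for $n\le\nu$. It is at least $\max(E_Ck,Uk^{p-1})$ for $k=n-\nu-p\ge0$. Summing the increments gives

$$
s(n)^2+s(n)^p\le C\Big[\frac{V(n)}{U\nu^p}+\frac1{\nu^2}\Big],\qquad s(n)=\frac{|n-\nu|+1}{\nu}.\tag{5}
$$

Each $M_a$ equals $B_1^\dagger B_2$, where $B_1$ and $B_2$ are products of $p$ annihilation operators. The Cauchy-Schwarz and arithmetic-geometric mean inequalities then give, in any state,

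$$
|\langle M_a\rangle|\le\max_{z\in\operatorname{supp}a}\langle n_z^p\rangle\le C\nu^p+\frac CU\max_{z\in\operatorname{supp}a}\langle V(n_z)\rangle.\tag{6}
$$

We need a bound for the whole family

$$
\tilde H=-\sum_a\tilde t_aM_a+\sum_xh_xV(n_x),\qquad 0\le\tilde t_a=\tilde t_{-a}\le3t,\quad \tfrac12\le h_x\le1.
$$

By Eq. (6), $\tilde H\ge\frac14\sum_xV(n_x)-CJ|\Lambda|$. Since $\tilde H$ also conserves particle number, its Gibbs state $\tilde\rho$ exists and has finite moments. We claim that

$$
\langle V(n_x)\rangle_{\tilde H}\le C(J+T),\qquad |\langle M_a\rangle_{\tilde H}|\le C(\nu^p+T/U).\tag{7}
$$

To prove this, put $\mathcal Z(h)=\sum_ne^{-\beta hV(n)}$. Take as a trial state the product of $e^{-\beta h_xV(n_x)}/\mathcal Z(h_x)$ with the reduced state of $\tilde\rho$ on all other sites. Every move touching $x$ has zero expectation in this state. The variational principle and subadditivity of the entropy $\mathsf S$ give

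$$
h_x\langle V(n_x)\rangle_{\tilde H}-T\,\mathsf S(\tilde\rho_x)\le-T\ln\mathcal Z(h_x)+\sum_{a:\,a_x\ne0}\tilde t_a|\langle M_a\rangle_{\tilde H}|.
$$

The one-site variational principle gives

$$
T\,\mathsf S(\tilde\rho_x)\le\tfrac12h_x\langle V(n_x)\rangle_{\tilde H}+T\ln\mathcal Z(h_x/2).
$$

Let $n_*$ minimize $V$, and let $j$ be $k/2$ rounded toward zero. Convexity gives $V(n_*+j)\le V(n_*+k)/2$. At most three values of $k$ give the same $j$, so $\mathcal Z(h/2)\le3\mathcal Z(h)$. Combining these inequalities with Eq. (6),

$$
\tfrac14\langle V(n_x)\rangle_{\tilde H}\le T\ln3+CJ+C\frac tU\max_z\langle V(n_z)\rangle_{\tilde H}.
$$

Maximizing over $x$ and absorbing the last term proves Eq. (7). The argument used only that each move has $p$ creation and $p$ annihilation operators, and that a bounded number of moves touch each site.

We will use Eq. (7) through the Peierls-Bogoliubov inequality,

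$$
\operatorname{Tr}e^{-\beta\tilde H}\le Z\exp\big(\beta\langle H-\tilde H\rangle_{\tilde H}\big).\tag{8}
$$

### B. Exponential moments

Extend $\rho$ by zero to negative occupations, and define unitary shifts $S_q|n\rangle=|n+q\rangle$. Expanding in the tunneling gives

$$
Z_q\equiv Z\langle S_q\rangle=\int_{\Omega_q}w(\omega)\,d\omega,\qquad
w(\omega)=e^{-\sum_z\int_0^\beta V(n_z(\tau))d\tau}\prod_{\text{jumps }n\to n+a}t_a\langle n+a|M_a|n\rangle.\tag{9}
$$

Here $\Omega_q$ consists of piecewise constant paths $n(\tau)\ge0$ whose jumps are moves, with $n(0)=n(\beta)+q$. The measure $d\omega$ sums over $n(0)$ and the sequence of moves, and integrates over the ordered jump times. All weights are positive, and $Z_q\le Z$. We regard time as a circle and do not count the discontinuity at $\tau=0$ as a jump.

Take disjoint time slabs $I_k=[k\delta,(k+1)\delta)$ and a set $\mathcal D$ of pairs $(z,k)$. Let $N_{\mathcal D}$ count the jumps that change some $n_z$ during $I_k$ with $(z,k)\in\mathcal D$, and put

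$$
Y_{\mathcal D}=N_{\mathcal D}+\frac12\sum_{(z,k)\in\mathcal D}\int_{I_k}V(n_z)\,d\tau.
$$

Then, for every $q$,

$$
\int_{\Omega_q}w\,e^{Y_{\mathcal D}}\le Z\,e^{C\delta(J+T)|\mathcal D|}.\tag{10}
$$

Indeed, the left side is the trace of $S_q$ times an imaginary-time evolution in which $H$ is replaced by some $\tilde H_k$ during $I_k$. In $\tilde H_k$, the affected amplitudes are multiplied by $e$ and the affected potentials are halved. Hölder's inequality for traces bounds this trace by

$$
Z\prod_k\big(\operatorname{Tr}e^{-\beta\tilde H_k}/Z\big)^{\delta/\beta}.
$$

Equations (7) and (8) now give Eq. (10).

## IV. Long-range order

Assume Eq. (3), and set $\lambda=\varepsilon^{-1/2}$ and $\delta=\lambda/J$. The number $\lambda$ is large, and

$$
\nu\ge\lambda^2,\qquad \delta E_C\le\lambda^{-1},\qquad \delta U\nu^p\ge\lambda^3,\qquad\beta\ge\delta.\tag{11}
$$

We first let $y-x$ lie along an axis, labeled so that $y=x+\ell\hat e_1$ with $1\le\ell\le L/2$. For $q=Q_x-Q_y$ we will show that

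$$
\langle S_q\rangle\ge1-C\lambda^{-1/2}.\tag{12}
$$

### A. Cells and random routes

A *cell* is a pair $(z,k)$, and its *region* is $\operatorname{supp}Q_z\times I_k$. We use a three-dimensional box of cells with coordinates $u\in[0,\ell]\times[-\ell,\ell]^2$.

- For $d\ge3$, the cell $u$ has $z=x+u_1\hat e_1+u_2\hat e_2+u_3\hat e_3$ and $k=0$.
- For $d=2$, it has $z=x+u_1\hat e_1+u_2\hat e_2$ and $k=u_3$. Here we take $\beta\ge(2\ell+1)\delta$, which is allowed because $\beta\to\infty$.

The cells $o=(x,0)$ and $o'=(y,0)$ lie at opposite ends of the box. Two regions overlap only if their cells are within distance $m$.

For a given path, a cell is *bad* if, within its region, some occupation leaves $[\nu/4,4\nu]$ or jumps more than $2\lambda^{3/2}$ times. Otherwise it is *good*. A cell is *poor* if some occupation there leaves $[\nu/2,2\nu]$ or jumps more than $\lambda^{3/2}$ times. Bad cells are poor. For any pattern $q'$ and any set $\mathcal T$ of cells,

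$$
\int_{\Omega_{q'}}w\;\mathbf 1[\text{all cells of }\mathcal T\text{ are poor}]\le Ze^{-\lambda|\mathcal T|}.\tag{13}
$$

To see this, consider a site that makes a cell poor. Either it jumps more than $\lambda^{3/2}$ times, or $|n_z-\nu|\ge\nu/2-p\lambda^{3/2}\ge\nu/4$ throughout the slab. In the second case, Eqs. (5) and (11) give $\int V\,d\tau\ge c\lambda^3$. Let $\mathcal D$ collect the regions of $\mathcal T$, so that $|\mathcal D|\le C|\mathcal T|$. Regions have bounded overlap, so $Y_{\mathcal D}\ge c\lambda^{3/2}|\mathcal T|$. Equation (10) bounds the integral by $Z\exp[(C\lambda-c\lambda^{3/2})|\mathcal T|]$, which proves Eq. (13).

Next we draw a route from $o$ to $o'$, using a version of the construction in Ref. [12]. Let $\xi_{k,j}$ be independent and uniform on $[-1,1]$, and define

$$
X_j=\Big\lfloor\frac17\sum_{i=0}^{j-1}\sum_{k\ge0}2^{-k/4}\,\xi_{k,\lfloor i/2^k\rfloor}\Big\rfloor\quad(j\le\ell/2),\qquad X_{\ell-j}=X_j.
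$$

Since $\sum_k2^{-k/4}<7$, consecutive values differ by at most one. Let $\bar X$ be an independent copy of $X$. The route $\gamma$ joins the successive points $(j,X_j,\bar X_j)$, stepping first in direction 1 and then, if needed, in directions 2 and 3.

For two independent routes, define the overlap $\mathcal O=\sum_{u\in\gamma,u'\in\gamma'}e^{-|u-u'|}$. Uniformly in $\ell$,

$$
\mathbb E\,e^{\eta\mathcal O}\le1+C\eta\qquad(0\le\eta\le c).\tag{14}
$$

For the proof, put $\Delta_j=\max(|X_j-X_j'|,|\bar X_j-\bar X_j'|)$ and $g_j=e^{-\Delta_j/3}$. Cells of the two routes with first coordinates $j$ and $j'$ satisfy $3|u-u'|\ge\Delta_j+|j-j'|-2$. Hence $\mathcal O\le C\sum_{j\le\ell/2}g_j$.

Fix $i<j\le\ell/2$ and condition on all $\xi$ variables whose dyadic blocks begin before $i$. These determine $g_0,\dots,g_i$. The interval $[i,j)$ contains a dyadic block of length at least $(j-i)/4$. Its variable is still free and enters $X_j$ with a coefficient of at least $c(j-i)^{3/4}$. Thus each value of $(X_j,\bar X_j)$ has conditional probability at most $C(j-i)^{-3/2}$, and the conditional mean of $g_j$ obeys a bound of the same form. This is summable in $j$. Ordering the indices and conditioning successively gives $\mathbb E(\sum_{j\le\ell/2}g_j)^r\le r!\,C^r$, which proves Eq. (14).

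### B. Inserting a multipole

We now deform $\gamma$ so that it avoids the bad cells of a path $\omega$. Project $\gamma$ onto the first two coordinates and take the product with $[-\ell,\ell]$. The result is a folded rectangular sheet of plaquettes, which $\gamma$ crosses from left to right.

Consider the plaquettes of this sheet that have a bad corner. Group them into *patches*, joining two plaquettes when they share a corner. Let $\Pi$ be the union of the patches that touch $\gamma$. The detour *fails* if $\Pi$ touches the boundary of the sheet. Otherwise define

$$
\Gamma_\gamma(\omega)=\gamma-\partial\{\text{plaquettes of }\Pi\text{ above }\gamma\},\tag{15}
$$

where $\partial$ is the counterclockwise boundary. This is a unit flow from $o$ to $o'$. By its cells we mean the endpoints of the edges on which it is nonzero.

On interior edges, the flow equals the boundary of the set of plaquettes above $\gamma$ and outside $\Pi$. On boundary edges it equals $\gamma$. Its values are therefore $0$ and $\pm1$. All its cells are good. Indeed, a bad cell on $\gamma$ or in $\Pi$ is surrounded by four plaquettes of $\Pi$, so no flow reaches it.

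Failure requires a chain of distinct bad cells, with steps of length at most 2, running from the vicinity of $\gamma$ to that of the boundary. A chain starting near a cell of $\gamma$ with $u_1=j$ has at least $\max\{1,\min(j,\ell-j)/2\}$ cells. There are at most $C^r$ chains of $r$ cells for each $j$. By Eq. (13), the paths in $\Omega_0$ for which the detour fails have total weight at most $Ce^{-\lambda}Z$.

A flow $\Gamma$ becomes a multipole worldline once we choose a time in the appropriate slab for each of its $|\Gamma|$ spatial edges. In a cell $(z,k)$, let $\sigma_z(\tau)$ start at the flow entering from $(z,k-1)$, which is zero for $d\ge3$. Add one if the cell is $o$, and subtract one if it is $o'$. At the time chosen for an edge $z\to z'$, lower $\sigma_z$ by one and raise $\sigma_{z'}$ by one. By conservation of flow, $\sigma_z$ ends the slab at the flow leaving for $(z,k+1)$. Put

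$$
\phi(\tau)=\sum_z\sigma_z(\tau)Q_z.
$$

This function is bounded by $C$ and vanishes outside the regions of $\Gamma$. It has one jump for each spatial edge, and the discontinuity $q$ at $\tau=0$. If $\omega\in\Omega_0$ and $\Gamma=\Gamma_\gamma(\omega)$, all occupations of $\omega+\phi$ are nonnegative, so $\omega+\phi\in\Omega_q$.

Choose the times independently and uniformly. The image of the measure $w\,d\omega$ under this insertion is $wF_\gamma\,d\omega$, where

$$
w(\omega)F_\gamma(\omega)=\sum_\Gamma\delta^{-|\Gamma|}\sum_{\text{marks}}\mathbf 1[\Gamma=\Gamma_\gamma(\omega-\phi)]\,w(\omega-\phi),\qquad\omega\in\Omega_q.\tag{16}
$$

The inner sum marks one jump of $\omega$, of the right type and in the right slab, for each spatial edge of $\Gamma$. These marks determine $\phi$. Equation (16) uses a basic property of $d\omega$: summing over a marked jump is the same as integrating over its time and over the remaining jumps.

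Averaging over routes and applying the Cauchy-Schwarz inequality gives

$$
(1-Ce^{-\lambda})^2Z^2\le\Big(\int_{\Omega_q}w\,\mathbb EF_\gamma\Big)^2\le Z_q\;\mathbb E\int_{\Omega_q}wF_\gamma F_{\gamma'}.\tag{17}
$$

### C. The second moment

Fix $\gamma$ and $\gamma'$, and insert Eq. (16) twice. Each term involves flows $\Gamma,\Gamma'$ and worldlines $\phi,\phi'$. Define

$$
\omega_1=\omega-\phi,\qquad\omega_2=\omega-\phi',\qquad\omega_0=\omega-\phi-\phi'.
$$

The cells of $\Gamma$ are good in $\omega_1$, and those of $\Gamma'$ are good in $\omega_2$. In each of these regions, all four paths therefore have occupations in $[\nu/5,5\nu]$ and at most $C\lambda^{3/2}$ jumps. Elsewhere the four paths coincide. In particular, $\omega_0\in\Omega_{-q}$. The weight of the term is

$$
\delta^{-|\Gamma|-|\Gamma'|}\,w(\omega_0)\,\mathcal R,\qquad \mathcal R=\frac{w(\omega_1)w(\omega_2)}{w(\omega)w(\omega_0)}.
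$$

The factors in $\mathcal R$ cancel except where the two flows meet. Let $\mathcal N$ count the pairs of cells $u\in\Gamma$, $u'\in\Gamma'$ with $|u-u'|\le m$. There are four contributions.

1. The potential enters through a mixed second difference of $V$. It vanishes unless both $\phi_z(\tau)$ and $\phi_z'(\tau)$ are nonzero, and is then $O(E_C)$. It contributes at most $C\delta E_C\mathcal N$ to $\ln\mathcal R$.

2. An unmarked jump occurs in all four paths. Its matrix element is a product over sites, and the factor at $z$ cancels unless both shifts are nonzero there. In that case it contributes $O(1/\nu)$ to $\ln\mathcal R$. The total is at most $C\lambda^{3/2}\mathcal N/\nu$.

3. A jump marked only for $\Gamma$ occurs in $\omega$ and $\omega_2$. Its two weights agree unless $\phi'$ is nonzero on its support, and then their ratio is $e^{O(1/\nu)}$. The same holds with the flows exchanged. The total in $\ln\mathcal R$ is at most $C\mathcal N/\nu$.

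4. A jump $a$ marked for both flows is absent from $\omega_1$ and $\omega_2$, and appears as $-a$ in $\omega_0$. Each of its two weights is at least $cJ$, so it multiplies $\mathcal R$ by at most $C/J^2$.

Let $D$ be the set of edges whose jump is doubly marked. By Eq. (11),

$$
\mathcal R\le(C/J^2)^{|D|}\,e^{C\lambda^{-1/2}\mathcal N}.
$$

For fixed $\Gamma$, $\Gamma'$ and $D$, change variables from $\omega$ to $\omega_0$. The singly marked jumps become free times, whose integrals give at most $\delta^{|\Gamma|+|\Gamma'|-2|D|}$. Each doubly marked jump becomes a marked reverse jump of $\omega_0$, for which there are at most $C\lambda^{3/2}$ choices. An edge of $D$ thus costs at most $C\lambda^{3/2}/(\delta J)^2=C\lambda^{-1/2}$. The flows have at most $C\mathcal N$ common edges, so summing over $D$ gives

$$
\int_{\Omega_q}wF_\gamma F_{\gamma'}\le\int_{\Omega_{-q}}w(\omega_0)\sum_{(\Gamma,\Gamma')\in\mathcal P(\omega_0)}e^{C\lambda^{-1/2}\mathcal N}\,d\omega_0.\tag{18}
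$$

Here $\mathcal P(\omega_0)$ is the set of pairs that satisfy $\Gamma=\Gamma_\gamma(\omega_0+\phi')$ and $\Gamma'=\Gamma_{\gamma'}(\omega_0+\phi)$ for some choice of times.

Each flow can alter the detours of the other, so $\mathcal P(\omega_0)$ may contain several pairs. To count them, join poor cells of $\omega_0$ that are within distance $m+2$, and call the components *clusters*. A cluster is *shared* if it is within distance $m+2$ of both $\gamma$ and $\gamma'$. Let $\mathcal S$ be the union of the shared clusters.

Adding one worldline changes occupations and jump numbers by at most $C$. Every bad cell of $\omega_1$ or $\omega_2$ is therefore poor in $\omega_0$, and the bad corners of a patch lie in a single cluster. By Eq. (15), $\Gamma-\gamma$ is a sum of corrections, one for each cluster $\mathcal C$. Each correction is supported within distance 1 of $\mathcal C$ and is fixed by the bad cells of $\omega_1$ in $\mathcal C$. It vanishes unless $\mathcal C$ is within distance 1 of $\gamma$. The same holds for $\Gamma'$, $\gamma'$ and $\omega_2$.

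Suppose that $\mathcal C$ is farther than $m+2$ from $\gamma'$. Then $\Gamma'$ has no correction at $\mathcal C$ and stays farther than $m$ from it. Hence $\omega_1=\omega_0+\phi'$ and $\omega_0$ have the same bad cells in $\mathcal C$, and both corrections there are fixed by $\omega_0$. The same applies with the routes exchanged. Only shared clusters allow a choice, so

$$
|\mathcal P(\omega_0)|\le C^{|\mathcal S|}.
$$

Next consider a pair $(u,u')$ counted by $\mathcal N$, with $u\notin\gamma$. Then $u$ is within distance 1 of a cluster that is within distance 1 of $\gamma$. This cluster is shared. That is immediate if $u'\in\gamma'$. Otherwise $u'$ is within distance 1 of a cluster next to $\gamma'$, and the two clusters coincide because they are within distance $m+2$. The case $u'\notin\gamma'$ is symmetric. It follows that

$$
\mathcal N\le C\mathcal O+C|\mathcal S|.
$$

Finally, sum over the possible sets $\mathcal S$ and apply Eq. (13):

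$$
\int_{\Omega_{-q}}w\,C^{|\mathcal S|}\le Z\exp\sum_{\mathcal C}(Ce^{-\lambda})^{|\mathcal C|}\le Z\exp\big(Ce^{-\lambda}\mathcal O\big).
$$

The sum runs over sets of cells that are connected at range $m+2$ and lie within $m+2$ of some $u\in\gamma$ and some $u'\in\gamma'$. The last inequality holds because such a set has $|u-u'|\le2(m+2)|\mathcal C|$, and there are at most $C^r$ such sets of size $r$ near a given $u$.

The right side of Eq. (18) is therefore at most $Z\exp(C\lambda^{-1/2}\mathcal O)$. By Eq. (14), its average over routes is at most $Z(1+C\lambda^{-1/2})$. Substituting into Eq. (17) proves Eq. (12).

### D. The multipole correlation function

The shifts form a unitary group, and $2-2\langle S_q\rangle=\|(1-S_q)\rho^{1/2}\|_2^2$ in the Hilbert-Schmidt norm. Hence $(1-\langle S_q\rangle)^{1/2}$ is subadditive in $q$. Joining $x$ to $y$ by at most $d$ axial segments extends Eq. (12) to all $|x|,|y|\le L/4$.

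For $|x-y|>m$ we have $\mathcal M_x\mathcal M_y^\dagger=M_q$ and $\|q\|=2p$. The matrix element $G(n)=\nu^{-p}\langle n+q|M_q|n\rangle$ is a product of $2p$ factors $[(n_z+O(1))/\nu]^{1/2}$, so

$$
|G(n)-1|\le C\sum_{z\in\operatorname{supp}q}\big[s(n_z)+s(n_z)^p\big].
$$

The same bound holds with $n+q$ in place of $n$ on the right. Positivity gives

$$
0\le2\rho_{n,n+q}\le\rho_{n,n}+\rho_{n+q,n+q}.\tag{19}
$$

Equations (5) and (7) give $\langle s^2+s^p\rangle\le C\varepsilon$. Therefore

$$
\big|\nu^{-p}\langle M_q\rangle-\langle S_q\rangle\big|\le\sum_n\rho_{n,n+q}|G(n)-1|\le C\varepsilon^{1/2}.
$$

Together with Eq. (12), this gives Eq. (4). All bounds are uniform as $\beta\to\infty$, so Theorem 1 is proved.

The same calculation applies to neighboring $x$ and $y$, where $q$ is a move $a$. It gives $\langle M_a\rangle=\nu^p[1+O(\varepsilon^{1/4})]$, which is the self-proximity order of Ref. [2] one level above the spontaneous condensate.

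## V. The hierarchy of multipolar condensates

The next result shows where the order ends. The prefactor $A$ may depend on the couplings, $T$ and $\|q\|$, but not on $L$ or on any distance.

**Theorem 2.** *Let $t/U\le\varepsilon_0$, $T>0$ and $|x-y|>m$.*

*(a) Let $d=3$, $R\ge1$ and $q=q'+q''$. Suppose that $q'$ is supported within $R/2$ of $x$ and has a nonzero moment of order less than $m$, and that $q''$ is supported at distance at least $R$ from $x$. Then $\langle M_q\rangle\le Ae^{-cRT/(J+T)}$.*

*(b) If $d=2$, then $\langle\mathcal M_x\mathcal M_y^\dagger\rangle\le A|x-y|^{-cT/(J+T)}$.*

*(c) In any dimension, if $T\ge CJ$, then $\langle\mathcal M_x\mathcal M_y^\dagger\rangle\le Ae^{-c|x-y|}$.*

Part (a) covers correlations that the symmetries allow, such as $\langle b^\dagger_{x-R\hat e_1}b_x^2b^\dagger_{x+R\hat e_1}\rangle$ in the DBHM. In three dimensions, under Eq. (3) and for $T>0$, multipoles below order $m$ are thus short-ranged, those of order $m$ condense spontaneously, and those of order $m+1$ are induced. Parts (b) and (c) show that at positive temperature Theorem 1 is sharp in dimension, and sharp in temperature up to a constant factor.

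It suffices to prove these bounds for $\langle S_q\rangle$. Take $\delta=\beta$ and a single site in Eq. (10). Since $n_z(0)\le A(1+Y_{\mathcal D})$, all moments of $n_z$ are bounded uniformly in $L$. The Cauchy-Schwarz inequality and Eq. (19) then give $0\le\langle M_q\rangle\le A\langle S_q\rangle^{1/2}$.

For (a) and (b) we use the complex rotation of McBryan and Spencer, in the quantum form of Koma and Tasaki [15]. The jumps of a path in $\Omega_q$ sum to $-q$. For any real $f$, we therefore have $Z_q=e^{-q\cdot f}\operatorname{Tr}(S_qe^{-\beta H_f})$, where $H_f$ has amplitudes $t_ae^{-a\cdot f}$. By the Trotter formula and Hölder's inequality, this trace is at most the partition function of the Hermitian part of $H_f$, whose amplitudes are $t_a\cosh(a\cdot f)$. If all $|a\cdot f|\le1$, Eqs. (7) and (8) give

$$
\langle S_q\rangle\le\exp\Big[-q\cdot f+C\beta(J+T)\sum_a(a\cdot f)^2\Big].\tag{20}
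$$

Let $\zeta$ be a smooth function equal to 1 for $|z|\le1/2$ and to 0 for $|z|\ge1$. For a monomial $P$ of degree $k\le m$, put $f_R(z)=P(z-x)\,\zeta((z-x)/R)$. A move takes $m+1$ differences, so $|a\cdot f_R|\le CR^{k-m-1}$. Moreover, $a\cdot f_R$ vanishes unless $a$ is within distance $m+1$ of the shell $R/2\le|z-x|\le R$.

For (a), choose $k<m$ and the signed monomial $P$ so that $q\cdot f_R\ge1$, and take $f=\eta f_R$. The exponent in Eq. (20) is at most $-\eta+C\beta(J+T)\eta^2/R$. The choice $\eta=cRT/(J+T)$ proves the claim.

For (b), take $q=Q_x-Q_y$, $P=P_Q$ and $f=\eta\sum_Rf_R$, where $R$ runs over the powers of two between $2m+2$ and $|x-y|-m$. Each move meets a bounded number of shells. Each scale thus contributes at most $-\eta+C\beta(J+T)\eta^2$ to the exponent, and we choose $\eta=cT/(J+T)$.

For (c), take the same $q$. The jumps of any path in $\Omega_q$ must contain a chain of moves with overlapping supports that connects $\operatorname{supp}Q_x$ to $\operatorname{supp}Q_y$. Otherwise the moment $\sum_zP_Q(z)n_z$ of the sites connected to $\operatorname{supp}Q_x$ would be constant, whereas the boundary condition changes it by one. Such a chain has $r\ge(|x-y|-m)/(m+1)$ distinct moves, and there are at most $C^r$ chains of length $r$.

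Multiply the amplitudes of a given chain, and of its reversed moves, by $K>1$. Equations (7) and (8), with $Kt$ in place of $t$, bound the weight of the paths containing that chain by

$$
Z\,K^{-r}\exp\big[CKr(J/T+t/U)\big].
$$

Choose $K$ large, and then $J/T$ and $t/U$ small. The sum over chains decays exponentially in $|x-y|$, which completes the proof.

## VI. Persistent multipolar Josephson effect

Connect two distant points of the condensate by a weak link, as in a sample bent into a ring:

$$
H_\theta=H-g\big(e^{i\theta}\mathcal M_x\mathcal M_y^\dagger+\text{h.c.}\big).\tag{21}
$$

The link conserves all moments up to order $m$. Let $\Lambda'$ be any region that contains $\operatorname{supp}Q_x$ and avoids $\operatorname{supp}Q_y$. The link removes the moment $\sum_{z\in\Lambda'}P_Q(z)n_z$ from this region at the rate $\mathcal J=\langle\partial_\theta H_\theta\rangle_{H_\theta}$.

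**Theorem 3.** *Under the hypotheses of Theorem 1, with $d\ge3$ and $0<g\nu^p\le cT$,*

$$
\mathcal J=2g\nu^p\sin\theta\,\Big[1+O\big(\varepsilon^{1/4}+g\nu^p/T\big)\Big],\tag{22}
$$

*uniformly in $\theta$, $L$ and $|x-y|$.*

To prove this, expand in the number of jumps through the link:

$$
\frac{\operatorname{Tr}e^{-\beta H_\theta}}Z=\sum_{j,k\ge0}c_{jk}\,g^{j+k}\cos[(j-k)\theta].
$$

The coefficients are nonnegative and symmetric, with $c_{00}=1$ and $c_{10}=\beta\langle\mathcal M_x\mathcal M_y^\dagger\rangle$. Put $g_0=T/\nu^p\le t$. The link adds one pair of moves with $p$ creation and $p$ annihilation operators, so Eqs. (7) and (8) apply at $\theta=0$ and $g=g_0$. They give $\sum c_{jk}g_0^{j+k}\le C$.

For $g\le cg_0$, the series therefore equals $1+O(g/g_0)$. Using $|\sin r\theta|\le|r\sin\theta|$ for integer $r$, its derivative with respect to $\theta$ is

$$
-\sin\theta\,\big[2\beta g\langle\mathcal M_x\mathcal M_y^\dagger\rangle+O(g^2/g_0^2)\big].
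$$

Since $\mathcal J=-T\partial_\theta\ln\operatorname{Tr}e^{-\beta H_\theta}$, Theorem 1 gives Eq. (22).

The Gibbs state is stationary, so this current flows at all times. Stationarity also forces the bulk to return the same current across the boundary of every such region $\Lambda'$. The link commutes with the particle number and all lower moments in $\Lambda'$, so their net fluxes across that boundary vanish. A multipolar supercurrent thus circulates through an arbitrarily large sample with no net transport of any lower moment.

## VII. Summary and outlook

We have proved that conserved multipoles of every order condense spontaneously in lattice boson models, with the DBHM as the first case. The order is nearly complete when the three ratios in Eq. (3) are small. In three dimensions its temperature scale is $t\nu^{2^m}$. At positive temperature it coexists with exponential decay of all lower multipoles and supports an equilibrium Josephson current.

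We have not computed $\varepsilon_0$, and the proof requires large filling, so unit filling remains open. At zero temperature we have not determined whether lower multipoles also condense. That question includes the Bose-Einstein insulator proposed in Ref. [1]. It would also be useful to extend Eq. (22) to links with $g\nu^p\gtrsim T$.
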